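# A Synthetic Version of Lie's Third Theorem

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that Lie's third theorem holds in synthetic differential geometry with no monodromy obstruction. In the Dubuc topos and in the Cahiers topos every Lie algebroid is the Lie algebroid of a unique simply connected internal groupoid in which infinitesimal paths integrate uniquely, and every morphism of Lie algebroids integrates. This is a special case of an equivalence between such groupoids and abstract algebroids with unique transport along paths. The equivalence also integrates Lie-Rinehart algebras over singular and non-reduced bases. For groups it shows that a Lie algebra of any dimension integrates iff its adjoint differential equation is uniquely solvable. Finally we show that two stronger forms of the theorem are false: the integrating groupoid cannot always be microlinear, and it cannot always contain the formal groupoid.

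# 1 Introduction

Lie's second and third theorems together say that differentiation is an equivalence

$$LieGrp^{sc}\xrightarrow{\ \simeq\ } LieAlg \qquad (1)$$

from simply connected Lie groups to finite dimensional Lie algebras. The second theorem survives the passage from groups to groupoids but the third does not: Almeida and Molino [1] found a Lie algebroid that comes from no Lie groupoid. There is always a candidate, the Weinstein groupoid of homotopy classes of paths in the algebroid [6, 21]. Crainic and Fernandes [7] showed that it is a Lie groupoid integrating the algebroid iff certain monodromy groups are locally uniformly discrete. There is a similar obstruction for Banach Lie algebras [8].

In [3] Burke proposes to remove this difficulty by working in a well-adapted model $\mathcal E$ of synthetic differential geometry, where the quotient by homotopy always exists. He calls a groupoid or category in $\mathcal E$ *integral complete* iff its paths of infinitesimal arrows integrate uniquely, and he proves Lie's second theorem in this setting. A third theorem needs more than the existence of the quotient. One has to show that differentiating the quotient gives back the algebroid, even when the monodromy accumulates at the identity.

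In this paper we prove the third theorem and so complete the correspondence. Every groupoid $G$ in $\mathcal E$ has an algebroid $\operatorname{Lie}G$, which records the maps from infinitesimal objects into its source fibres. We call an abstract structure of this kind a *complete algebroid* iff it has unique transport along paths. Our main result, Theorem 7.1, is that

$$Gpd^{sc}_{int}(\mathcal E)\xrightarrow{\ \operatorname{Lie}\ } Algd(\mathcal E) \qquad (2)$$

is an equivalence from simply connected integral complete groupoids to complete algebroids. In examples completeness amounts to solving a linear differential equation. This gives the following results.

- **Lie algebroids.** The category of all classical Lie algebroids is a full subcategory of $Algd(\mathcal E)$. So every Lie algebroid integrates. It is recovered from its groupoid in the usual way: its vectors are the tangent vectors to the source fibres and its bracket is the commutator of infinitesimal arrows (Theorem 7.2).
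- **Singular algebroids.** In the Dubuc topos every finitely presented Lie-Rinehart algebra over a finitely generated $C^\infty$-ring integrates. The module need not be projective and the base need not be smooth or reduced (Theorem 7.2).
- **Lie algebras of any dimension.** Simply connected integral complete microlinear groups are equivalent to Euclidean Lie algebras in which $y'+[a,y]=b$ has a unique solution for each initial value (Theorem 7.4).

The reason that monodromy does no harm is that infinitesimal objects $S$ are atomic. The functor $(-)^S$ therefore preserves the presentation of the Weinstein groupoid $G$ by paths and homotopies. It follows that $G^S$ acts by gauge transformations on the flat connections over $S$, and this action inverts integration.

It matters that $\operatorname{Lie}G$ records infinitesimal maps rather than their image, which is what the jet part of [3] records. Theorem 7.7 gives a Lie algebroid whose formal groupoid is not the jet part of any integral complete category. So the jet part functor of [3] is not essentially surjective. The same Lie algebroid has no integral complete integration that is microlinear.

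**Relationship to Other Approaches to Integration**

The construction by paths and homotopies, and the linear equation that governs it, are due to [6, 21, 7]. Tseng and Zhu [22] integrate every Lie algebroid to a groupoid in étale stacks. Villatoro [24] asks for an ordinary category in which both the second and third theorems hold. He proves the third for a class of diffeological groupoids, whose Lie algebroids are defined through local Lie groupoids that cover them. Both approaches use charts and a smooth base, whereas the functor in (2) is defined directly on every groupoid in $\mathcal E$. In [23] Villatoro attaches a set-theoretic groupoid to a sheaf of Lie-Rinehart algebras and notes that no corresponding differentiation functor is known. Androulidakis and Zambon [2] treat singular subalgebroids of an integrable Lie algebroid.

On the synthetic side, Burke and MacAdam [5] study transport along paths in abstract algebroids and leave the passage to the quotient as future work. MacAdam [16] describes algebroids as functors on Weil algebras and obtains an adjunction with groupoids in a presheaf category. Our prealgebroids are a variant of his functors. For groups, Nishimura [20] constructs some infinitesimal prolongations of the group that should integrate a given Lie algebra, and Miyamoto [17] integrates some non-enlargeable Banach Lie algebras to diffeological groups. It is classical that the adjoint equation is solvable in the Lie algebra of a regular Lie group (see [19]). What is new in Theorem 7.4 is that this condition is sufficient.

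# 2 Preliminaries

In Section 2.1 we list the properties of $\mathcal E$ that we use and verify them in the two standard models. In Section 2.2 we fix the objects with which we probe a groupoid. We refer to [11, 14, 18] for synthetic differential geometry.

## 2.1 Synthetic Differential Geometry

Let $\mathcal E$ be a well-adapted model in the sense of [4]. Thus $\mathcal E$ is a Grothendieck topos containing the smooth manifolds as a full subcategory, and the inclusion preserves the point, transversal pullbacks and open covers. The line $R$ satisfies the Kock-Lawvere axiom $R^{D_W}\cong R\otimes W$ for every Weil algebra $W$, and $(-)^{D_W}$ preserves colimits. We write $D_k=\{x\in R:x^{k+1}=0\}$, $D=D_1$ and $D(n)=\{x\in R^n: x_ix_j=0\text{ for all }i,j\}$. We argue in the internal logic, so elements and maps may depend on parameters.

We fix an interval $I\subseteq R$. We assume that it contains the image of every smooth function $\mathbb R\to[0,1]$ and is closed under multiplication, under $t\mapsto 1-t$ and under adding nilpotents. We also fix a smooth $\chi:\mathbb R\to[0,1]$ that is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. We assume the first two of the following axioms throughout. The third is used only for non-projective modules in Section 5.

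- **(A1)** For all $C:I\to R^{n\times n}$, $b:I\to R^n$ and $y_0\in R^n$ there is a unique $y:I\to R^n$ with $y'+Cy=b$ and $y(0)=y_0$.
- **(A2)** If $Y\to X$ is an epimorphism and $\gamma:R\to X$ then there is an $n\geq1$ such that each map $t\mapsto\gamma((i+\chi(t))/n)$ with $0\le i<n$ lifts to $Y$.
- **(A3)** Sections lift along surjections between bundles of $R$-modules over $I$.

**Lemma 2.1.** *The Dubuc topos with $I=[0,1]$ satisfies (A1), (A2) and (A3). The Cahiers topos with $I=R$ satisfies (A1) and (A2).*

*Proof.* We work at a representable stage $Z$. In the Cahiers topos $Z=R^m\times D_W$, and (A1) is a classical linear equation with smooth parameters and coefficients in $W$. In the Dubuc topos $Z\subseteq R^m$ and $C$ is the restriction of a smooth function on $\mathbb R^m\times\mathbb R$. Its classical fundamental solution is invertible and reduces (A1) to the case $C=0$. This case is the integration axiom, which holds in the Dubuc topos [18].

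For (A2), the map $\gamma:Z\times R\to X$ lifts on each member of an open cover. By compactness of $[0,1]$ each point of $Z$ has a neighbourhood $Z'$ and an $n$ such that each $Z'\times J_i$ lies in one member of the cover, where $J_i$ is an open interval containing $[i/n,(i+1)/n]$. For (A3), lift the section on an open cover of the representable object $Z\times I$ and glue with a partition of unity. $\square$

### 2.1.1 Atomic Objects and Presentations

**Lemma 2.2.** *Let $S=D_W$.*

1. *Maps out of $S$ lift along epimorphisms.*
2. *Let the groupoid $G$ be presented by a graph $P\rightrightarrows M$ and finitely many equations between words, with parameters in objects $T_j$. Then $G^S$ is presented by $P^S\rightrightarrows M^S$ and the same equations with parameters in $T_j^S$.*

*Proof.* The functor $(-)^S$ preserves limits and colimits, and so epimorphisms. The object of words in the generators and their inverses is a countable coproduct of finite limits of the data. So is the object of elementary rewritings of words. The arrow object of $G$ is the coequaliser of the two maps from the second object to the first. $\square$

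## 2.2 Boxes and Differential Forms

**Definition 2.3.** An *infinitesimal box* is a finite product $S=D_{k_1}\times\dots\times D_{k_l}$. A *box* is an object $S\times I^n$. A *probe* of an object $X$ is a map from an infinitesimal box to $X$, and a *line* is a probe with domain $D$. From now on $S$ denotes an infinitesimal box.

Every box contains $0$ and is closed under multiplication by elements of $I$. For $t\in I^n$ there are probes

$$j_t:S\times D_k^n\to S\times I^n,\qquad (z,e)\mapsto(z,t+e).$$

Let $u:S'\to S\times I^n$ be any probe and let $t$ be the second component of one of its values. By the Kock-Lawvere axiom $u$ factors through $j_t$, for a $k$ that depends only on $S'$.

**Notation 2.4.** The de Rham complex of the $R$-algebra $R^S$ is

$$\Omega(S)=R[\varepsilon_i,\mathrm d\varepsilon_i]/(\varepsilon_i^{k_i+1},\ \varepsilon_i^{k_i}\mathrm d\varepsilon_i).$$

It is a finite free $R$-module and is functorial in all maps between infinitesimal boxes. The coefficient of $\mathrm d\varepsilon_i$ in a 1-form is a function on the box $S_i$ obtained by lowering $k_i$ by one. Its value at $z\in S_i$ is found by pulling back along the *coordinate line* that adds $d\in D$ to the $i$th coordinate of $z$.

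We put $\Omega(S\times I^n)=\Omega(S)^{I^n}\otimes\Lambda[\mathrm dt_1,\dots,\mathrm dt_n]$. These forms pull back along $j_t$ by Taylor expansion, and hence along all probes. On $S\times I$ we write $\mathrm d=\mathrm d_S+\mathrm dt\wedge\partial_t$ and denote $\partial_t$ by a prime.

# 3 Algebroids

We describe an algebroid by the flat connections that take values in it. In Section 3.1 we define completeness. In Section 3.2 we show that the algebroid of an integral complete groupoid is complete.

## 3.1 Complete Algebroids

**Definition 3.1.** A *prealgebroid* $F$ consists of an object $F(S)$ of $\mathcal E$ for every infinitesimal box $S$, together with arrows

$$S^{S'}\times F(S)\to F(S'),\qquad (f,\alpha)\mapsto f^*\alpha,$$

that respect identities and composition. A morphism is a family of arrows commuting with these operations. The *base* of $F$ is $M=F(1)$.

For any object $X$, a *connection* $\alpha$ on $X$ assigns to each probe $u:S\to X$ an element $u^*\alpha\in F(S)$, in such a way that $(uf)^*\alpha=f^*u^*\alpha$. We write $F(X)$ for the object of connections on $X$.

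The two meanings of $F(S)$ agree by the Yoneda lemma. Connections pull back along all maps. In particular a connection on $X$ has a base map $X\to M$, and each $m\in M$ gives a *constant* connection $1_m$ on $X$. We call the elements of $F(I)$ *paths*.

**Definition 3.2.** A prealgebroid $F$ is a *complete algebroid* iff the map

$$F(X\times I)\to F(X)\times_{M^X}F(I)^X,\qquad \beta\mapsto\big(\beta|_{X\times0},\ x\mapsto\beta|_{x\times I}\big)\qquad(3)$$

is a bijection whenever $X$ is an infinitesimal box. We write $\langle\alpha,p\rangle$ for the preimage of $(\alpha,p)$, and $p\cdot\alpha$ for its restriction to $X\times1$. The category of complete algebroids is $Algd(\mathcal E)$.

**Lemma 3.3.** *Let $F$ be complete and let $X$ be any object. Then (3) is a bijection. If the base maps of $\alpha\in F(X)$ and $h:X\to F(I^2)$ agree on $X\times0$, then some $\beta\in F(X\times I^2)$ restricts to $\alpha$ on $X\times 0$ and to $h(x)$ on each $x\times I^2$.*

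*Proof.* Let $(\alpha,p)$ be given. A probe $(u,v):S\to X\times I$ factors as $(u\times1)\circ(1,v)$, so a preimage $\beta$ must satisfy

$$(u,v)^*\beta=(1,v)^*\langle u^*\alpha,pu\rangle.$$

This formula is natural in $S$, because $(f\times1)^*\langle u^*\alpha,pu\rangle=\langle(uf)^*\alpha,puf\rangle$ by uniqueness. Taking $v=0$ shows that $\beta$ restricts to $\alpha$. If $u$ is constant at $x$ then $\langle u^*\alpha,pu\rangle$ is the pullback of $p(x)$ along $S\times I\to I$, so $\beta$ restricts to $p(x)$.

For the second statement, extend $\alpha$ to $X\times I$ using the paths $h(x)|_{I\times0}$. Then extend to $X\times I^2$ using the paths $h(x)|_{s\times I}$. The restriction to $x\times I^2$ equals $h(x)$ because (3) is injective for $X=I$. $\square$

## 3.2 The Algebroid of a Groupoid

We write $\nabla X$ for the pair groupoid on $X$ and $\operatorname{Hom}(H,G)$ for the object of functors from $H$ to $G$. A functor $\phi:\nabla X\to G$ has arrows $\phi(x,y):\phi(x)\to\phi(y)$. If $X$ is a box then $\phi$ is equivalent to the map $\phi(0,-)$, which can be any map into a source fibre that sends $0$ to an identity. It follows that for boxes $X$ and $Y$, and a groupoid $G$ with objects $M$,

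$$\operatorname{Hom}(\nabla(X\times Y),G)\cong\operatorname{Hom}(\nabla X,G)\times_{M^X}\operatorname{Hom}(\nabla Y,G)^X.\qquad(4)$$

**Definition 3.4.** The *algebroid of $G$* is the prealgebroid $(\operatorname{Lie}G)(S)=\operatorname{Hom}(\nabla S,G)$.

Thus $(\operatorname{Lie}G)(D)$ is the bundle of tangent vectors to the source fibres at the identities.

Let $I_\infty\subseteq\nabla I$ consist of the pairs with nilpotent difference. This is the jet part of $\nabla I$ in the sense of [3]. For a box $X=S\times I^n$ we put $X_\infty=\nabla S\times I_\infty^n$.

**Lemma 3.5.** *For every box $X$, restriction along probes is a bijection $\operatorname{Hom}(X_\infty,G)\to(\operatorname{Lie}G)(X)$.*

*Proof.* Let $\alpha$ be a connection on $X$. For an arrow $(x,y)$ of $X_\infty$ with $x=(z,t)$ and $y=(z',t+e)$ we put $\phi(x,y)=(j_t^*\alpha)((z,0),(z',e))$. Any probe $u$ with $u(w)=x$ and $u(w')=y$ factors through $j_t$ for large $k$. Hence $\phi(x,y)=(u^*\alpha)(w,w')$ for every such probe. Three related points lie on a common probe, so $\phi$ is a functor. It is the only functor that restricts to $\alpha$. $\square$

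**Definition 3.6.** A groupoid $G$ is *integral complete* iff $\operatorname{Hom}(\nabla I,G)\to\operatorname{Hom}(I_\infty,G)$ is a bijection.

A natural transformation out of a functor on $\nabla I$ or on $I_\infty$ is just a family of arrows indexed by $I$ with the prescribed sources. So this condition says that $G^{\nabla I}\to G^{I_\infty}$ is an isomorphism of groupoids, which is the definition in [3, 4].

**Proposition 3.7.** *If $G$ is integral complete then $(\operatorname{Lie}G)(X)\cong\operatorname{Hom}(\nabla X,G)$ for every box $X$, and $\operatorname{Lie}G$ is complete.*

*Proof.* Groupoids in $\mathcal E$ form a cartesian closed category, so we may replace the factors $I_\infty$ in Lemma 3.5 by $\nabla I$ one at a time. Completeness is then an instance of (4). $\square$

# 4 The Weinstein Groupoid Construction

In this section $F$ is a complete algebroid with base $M$. We construct a groupoid $\Pi F$ in Section 4.1 and compute its algebroid in Section 4.2. In Section 4.3 we show that it is integral complete and give its universal property. Section 4.4 relates the construction to simple connectedness.

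## 4.1 Generators and Relations

**Definition 4.1.** The *Weinstein groupoid* $\Pi F$ has objects $M$. It has a generator $[a]:a|_0\to a|_1$ for each $a\in F(I)$, subject to the relations

$$[1_m]=\mathrm{id}_m,\qquad [h|_{1\times I}]\,[h|_{I\times0}]=[h|_{I\times1}]\,[h|_{0\times I}]\qquad(5)$$

for $m\in M$ and $h\in F(I^2)$.

For a point $x$ of a box $X$ let $r_x:I\to X$ be the ray $t\mapsto tx$. For $\alpha\in F(X)$ we define a functor $\eta(\alpha):\nabla X\to\Pi F$ by

$$\eta(\alpha)(x,y)=[r_y^*\alpha]\,[r_x^*\alpha]^{-1}.$$

**Lemma 4.2.** *We have $[u^*\alpha]=\eta(\alpha)(u(0),u(1))$ for every $u:I\to X$, and $\eta$ is natural in all maps between boxes. Moreover*

$$\eta(p\cdot\alpha)(x,y)=[p(y)]\ \eta(\alpha)(x,y)\ [p(x)]^{-1}.\qquad(6)$$

*Proof.* For the first statement apply (5) to the pullback of $\alpha$ along $(s,t)\mapsto s\,u(t)$. Naturality in a map $f$ follows by taking $u=fr_x$. Equation (6) then expresses that $\eta\langle\alpha,p\rangle$ is a functor on $\nabla(X\times I)$. $\square$

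**Lemma 4.3.** *Every arrow of $\Pi F$ has the form $[a]$.*

*Proof.* By Lemma 4.2 the pullback of $a$ along $t\mapsto1-t$ represents $[a]^{-1}$. Now let $a$ end where $b$ starts. The subobjects $U=(-\infty,2/3)$ and $V=(1/3,\infty)$ cover $R$ and are closed under adding nilpotents. So every probe of $R$ factors through one of them, and connections on $U$ and $V$ that agree on $U\cap V$ glue.

The pullback of $a$ along $t\mapsto\chi(3t)$ and the pullback of $b$ along $t\mapsto\chi(3t-2)$ are the same constant on $U\cap V$. Let $c\in F(I)$ be obtained by gluing the first on $U$ to the second on $V$. Applying Lemma 4.2 to the maps $\chi/2$ and $(1+\chi)/2$ gives $\eta(c)(0,\frac12)=[a]$ and $\eta(c)(\frac12,1)=[b]$. Hence $[c]=[b][a]$. $\square$

## 4.2 The Algebroid of the Weinstein Groupoid

The next lemma takes the place of the discreteness of monodromy. It says that $p\cdot\alpha$ depends only on the classes of the individual paths $p(z)$.

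**Lemma 4.4.** *The groupoid $(\Pi F)^S$ acts on $F(S)\to M^S$ in such a way that $z\mapsto[p(z)]$ acts by $\alpha\mapsto p\cdot\alpha$.*

*Proof.* By Lemma 2.2 the groupoid $(\Pi F)^S$ is generated by $F(I)^S$, subject to the relations (5) for $m\in M^S$ and $h\in F(I^2)^S$. So it suffices to check that the generators act bijectively and respect these relations.

Pulling $\langle\alpha,p\rangle$ back along $t\mapsto1-t$ shows that the reversed family of paths acts as an inverse to $p$. A family of constant paths acts trivially, because $\langle\alpha,p\rangle$ is then pulled back from $S$. Finally, given $h$ and $\alpha$, choose $\beta\in F(S\times I^2)$ as in Lemma 3.3. Each side of $h$ carries the restriction of $\beta$ at its first vertex to the restriction at its second. So both sides of the square relation carry $\alpha$ to $\beta|_{S\times(1,1)}$. $\square$

**Proposition 4.5.** *The morphism $\eta:F\to\operatorname{Lie}\Pi F$ is an isomorphism.*

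*Proof. Injectivity.* Let $\alpha\in F(S)$ and put $m=\alpha|_0$ and $p(z)=r_z^*\alpha$. The pullback of $\alpha$ along $(z,t)\mapsto tz$ is $\langle1_m,p\rangle$, so $\alpha=p\cdot1_m$. By Lemma 4.4 this is the result of letting $\eta(\alpha)(0,-)\in(\Pi F)^S$ act on $1_m$. Hence $\eta(\alpha)$ determines $\alpha$.

*Surjectivity.* Let $\phi:\nabla S\to\Pi F$ and put $m=\phi(0)$. By Lemma 4.3 and Lemma 2.2 there is a map $p:S\to F(I)$ with $[p(z)]=\phi(0,z)$. Then $\eta(p\cdot1_m)=\phi$ by (6). $\square$

## 4.3 Integral Completeness

**Proposition 4.6.** *The groupoid $\Pi F$ is integral complete.*

*Proof. Existence of Solutions.* By Lemma 3.5 and Proposition 4.5 a functor $I_\infty\to\Pi F$ corresponds to a path $a\in F(I)$. By naturality of $\eta$ it is the restriction of $\eta(a)$.

*Uniqueness of Solutions.* Let $\phi,\phi':\nabla I\to\Pi F$ agree on $I_\infty$ and put $m=\phi(0)$. The map $\delta(t)=\phi'(0,t)^{-1}\phi(0,t)$ takes values in the isotropy group at $m$. It is *infinitesimally constant*, meaning that $\delta(t+e)=\delta(t)$ for all nilpotent $e$. We must show that it is constant.

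Suppose first that $\gamma$ is an infinitesimally constant map from $I$ to this isotropy group that has a lift $p:I\to F(I)$. Put $\alpha=p\cdot1_m\in F(I)$. By (6) we have $\eta(\alpha)(t,t')=\gamma(t')\gamma(t)^{-1}$. So for every probe $u$ of $I$ the functor $\eta(u^*\alpha)$ is constant at $m$, and $u^*\alpha=1_m$ by Proposition 4.5. Hence $\alpha=1_m$ and $\gamma(1)=\gamma(0)$.

Now fix $t_0\in I$ and consider the map $t\mapsto\delta(\chi(t)t_0)$ on $R$. By Lemma 4.3 and (A2) it splits into $n$ pieces that lift to $F(I)$. Each piece is infinitesimally constant, and each ends where the next begins. The previous paragraph gives $\delta(t_0)=\delta(0)$. $\square$

**Proposition 4.7.** *Let $H$ be an integral complete groupoid and let $f:F\to\operatorname{Lie}H$ be a morphism. There is a unique functor $\psi:\Pi F\to H$ with $\operatorname{Lie}\psi\circ\eta=f$.*

*Proof.* By Proposition 3.7 the morphism $f$ gives natural maps $F(X)\to\operatorname{Hom}(\nabla X,H)$ for all boxes $X$. Put $\psi[a]=f(a)(0,1)$. The cases $X=1$ and $X=I^2$ show that this respects (5). For $\alpha\in F(S)$ we have

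$$\psi(\eta(\alpha)(0,z))=f(r_z^*\alpha)(0,1)=f(\alpha)(0,z).$$

Conversely, if $\operatorname{Lie}\psi\circ\eta=f$ then $\psi\circ\eta(a)$ and $f(a)$ agree on $I_\infty$. They are therefore equal, and this determines $\psi[a]$. $\square$

## 4.4 Simply Connected Groupoids

The *fundamental groupoid* $\Pi_1Y$ of an object $Y$ is generated by the maps $I\to Y$, subject to the relations (5) for constant maps and for maps $h:I^2\to Y$.

**Definition 4.8.** An object $Y$ is *simply connected* iff $\Pi_1Y\to\nabla Y$ is an isomorphism. A groupoid $G$ is *simply connected* iff the source fibre $G_m$ is simply connected for all $m$. We write $Gpd^{sc}_{int}(\mathcal E)$ for the category of simply connected integral complete groupoids.

**Lemma 4.9.** *An integral complete groupoid $G$ is simply connected iff the functor $\epsilon:\Pi\operatorname{Lie}G\to G$ with $\epsilon[\phi]=\phi(0,1)$ is an isomorphism.*

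*Proof.* By Proposition 3.7 the generators and relations of $\Pi\operatorname{Lie}G$ are given by functors from $\nabla I$ and $\nabla I^2$ to $G$. Let $g\in G_m$ have target $m'$. A path or square in $G_m$ with value $g$ at a chosen vertex $v$ is uniquely of the form $\phi(v,-)g$, where $\phi$ is such a functor and $\phi(v)=m'$.

So words in the generators of $\Pi\operatorname{Lie}G$ that start at $m'$ lift uniquely to words in the generators of $\Pi_1G_m$ that start at $g$, and the elementary rewritings correspond. Hence the arrows $k$ out of $m'$ correspond bijectively to the arrows of $\Pi_1G_m$ out of $g$. The lift of $k$ ends at $\epsilon(k)g$, and the result follows. $\square$

**Remark 4.10.** In [3, 4] simple connectedness means that every arrow has the form $\phi(0,1)$ and that every functor on the boundary of a square extends over the square. For an integral complete groupoid this implies Definition 4.8. The first condition makes $\epsilon$ surjective. For injectivity, represent an element of the kernel by a path that is constant near its ends, using Lemmas 4.2 and 4.3. Place it on one side of a square, with constants on the other sides, and fill the square.

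# 5 Lie Algebroids and Lie-Rinehart Algebras

In Section 5.1 we associate a prealgebroid to a Lie-Rinehart algebra, and in Section 5.2 we prove that it is complete. In Section 5.3 we show that it carries the usual anchor and bracket, and that it gives the usual notions for Lie algebroids and Lie groupoids.

## 5.1 Flat Connections

Let $B$ be a $C^\infty$-ring with generators $f_1,\dots,f_n$. A *Lie-Rinehart algebra* over $B$ (see [15]) is a $B$-module $L$ with a real Lie bracket and a $B$-linear Lie algebra homomorphism to the $C^\infty$-derivations of $B$, such that $[u,fv]=(uf)v+f[u,v]$. We assume that $L$ is finitely presented as a module. If it is not projective then we also assume (A3).

Let $M\subseteq R^n$ be the object of $C^\infty$-ring homomorphisms $B\to R$. A map $x:X\to M$ gives a homomorphism $f\mapsto f(x)$ from $B$ to $R^X$. Let $A\to M$ be the bundle whose fibre at $m$ is $R\otimes_BL$, where $B$ acts on $R$ through $m$. If $L$ is the module of sections of a Lie algebroid then $M$ and $A$ are its base and total space.

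**Definition 5.1.** An element of $F_L(S)$ is a map $x:S\to M$ together with a form $\alpha=\sum w^i\otimes u_i\in\Omega^1(S)\otimes_BL$ such that

$$\mathrm d(f(x))=\sum(u_if)(x)\,w^i\quad\text{for all }f\in B,\qquad(7)$$

$$\sum\mathrm dw^i\otimes u_i+\tfrac12\sum w^i\wedge w^j\otimes[u_i,u_j]=0\quad\text{in }\Omega^2(S)\otimes_BL.\qquad(8)$$

These are the equations of [10] for a morphism from the tangent bundle of $S$. Given (7), equation (8) does not depend on the expression for $\alpha$. Indeed, adding $f(x)w\otimes u-w\otimes fu$ changes the two terms of (8) by $\mathrm d(f(x))\wedge w\otimes u$ and by its negative. Note that $F_L(1)=M$. Also $F_L(D)=A$, because on $D$ equation (8) is empty and (7) determines $x$ from $x(0)$ and $\alpha$.

## 5.2 Completeness

Choose generators $e_1,\dots,e_r$ of $L$ and a matrix $Q$ whose columns generate the relations between them. If $L$ is projective we take $Q$ idempotent. Write $[e_i,e_j]=c^k_{ij}e_k$ with $c^k_{ij}=-c^k_{ji}$. We sum over repeated indices and omit evaluation at $x$.

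Fix $x:S\times I\to M$ and let $V=\Omega^p(S)$. At time $t$ the module $V\otimes_BL$ is $V^r/\operatorname{im}Q$. We use three lifting properties.

- By Lemma 2.2, $R^{S}\otimes_BL$ is the module of sections of the pullback of $A$ to $S$. Applying this to the boxes $S_i$ shows that an element of $\Omega^1(S)\otimes_BL$ is determined by its pullbacks along coordinate lines.
- A family of elements of $V\otimes_BL$ indexed by $t\in I$ lifts to a map $I\to V^r$.
- A map $I\to V^r$ that lies in $\operatorname{im}Q$ at each time has the form $Q\lambda$ for a map $\lambda$ on $I$.

The last two are immediate if $Q$ is idempotent and are instances of (A3) otherwise.

**Lemma 5.2.** *Let $a^i:S\times I\to R$ satisfy $f(x)'=a^i\,e_if$ for all $f\in B$, and put $C^k_j=a^ic^k_{ij}$. Let $y:I\to V^r$. If $y(0)\in\operatorname{im}Q$ and $y'+Cy\in\operatorname{im}Q$ at all times, then $y\in\operatorname{im}Q$ at all times.*

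*Proof.* Bracketing the relations $Q^j_le_j=0$ with $e_i$ shows that the vectors $(e_iQ^k_l+c^k_{ij}Q^j_l)_k$ are again relations. Multiplying by $a^i$ gives $Q'+CQ=QN$ for some matrix $N$ over $R^{S\times I}$. Write $y'+Cy=Q\lambda$ and $y(0)=Q\mu_0$. By (A1) we can solve $\mu'+N\mu=\lambda$ with $\mu(0)=\mu_0$. Then $y-Q\mu$ solves the homogeneous equation with initial value zero, so it vanishes. $\square$

**Proposition 5.3.** *The prealgebroid $F_L$ is complete.*

*Proof.* Let $\alpha\in F_L(S)$ and $p:S\to F_L(I)$ be compatible, and let $x:S\times I\to M$ be the base map of $p$. Pulling $p(z)$ back along $d\mapsto t+d$ gives a section of $x^*A$. By the lifting properties we can write it as $a^i\otimes e_i$ with $a^i:S\times I\to R$. By (7) these functions satisfy the hypothesis of Lemma 5.2.

*Existence of Solutions.* Write $\alpha=w_0^i\otimes e_i$ and use (A1) to solve

$$w'+Cw=\mathrm d_Sa,\qquad w(0)=w_0\qquad(9)$$

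in $\Omega^1(S)^r$. Put $\omega^i=w^i+a^i\,\mathrm dt$. The failure of (7) and (8) for $\omega^i\otimes e_i$ is measured by

$$T_f=\mathrm d(f(x))-(e_if)\,\omega^i,\qquad \kappa^k=\mathrm d\omega^k+\tfrac12c^k_{ij}\,\omega^i\wedge\omega^j.$$

The form $T_f$ has no $\mathrm dt$ component by the choice of $a$, and $\kappa^k$ has none by (9). At time $0$ we have $T_f=0$ and $\kappa\in\operatorname{im}Q$. Since the anchor preserves brackets,

$$\mathrm dT_f=\omega^i\wedge T_{e_if}-(e_kf)\,\kappa^k.$$

The $\mathrm dt$ component of this identity is $T_f'=a^iT_{e_if}$. By the chain rule each $T_g$ is a linear combination of $T_{f_1},\dots,T_{f_n}$ with coefficients in $R^{S\times I}$. So these $n$ forms solve a homogeneous linear system with initial value zero, and $T=0$ by (A1).

Using $T=0$ we compute

$$\mathrm d\kappa^k=c^k_{ij}\,\kappa^i\wedge\omega^j+\tfrac12\big(e_lc^k_{ij}+c^k_{lh}c^h_{ij}\big)\,\omega^l\wedge\omega^i\wedge\omega^j.\qquad(10)$$

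The expression in parentheses is the coefficient of $e_k$ in $[e_l,[e_i,e_j]]$. By the Jacobi identity the last term of (10) lies in $\operatorname{im}Q$. Taking the $\mathrm dt$ component gives $\kappa'+C\kappa\in\operatorname{im}Q$, so $\kappa\in\operatorname{im}Q$ by Lemma 5.2. Hence the pullback of $\omega^i\otimes e_i$ along any probe satisfies (7) and (8), and we obtain a connection on $S\times I$. It restricts to $\alpha$. It restricts to each $p(z)$ because the two agree on all lines.

*Uniqueness of Solutions.* Let $\beta$ be any connection with the given restrictions. Lift the family $\beta|_{S\times t}$ to a map $\tilde w:I\to\Omega^1(S)^r$. On $S\times D$ we have

$$j_t^*\beta=j_t^*(\tilde w^i+a^i\,\mathrm dt)\otimes e_i,$$

because both sides agree on coordinate lines. The component of (8) in the direction of $D$ says that $\tilde w'+C\tilde w-\mathrm d_Sa\in\operatorname{im}Q$ at time $t$. So $\tilde w-w\in\operatorname{im}Q$ by Lemma 5.2. Every line in $S\times I$ factors through some $j_t:S\times D\to S\times I$. Hence $\beta$ agrees with the connection constructed above on all lines, and so on all probes. $\square$

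## 5.3 Recovering the Classical Structure

Let $G$ be a groupoid with an isomorphism $F_L\cong\operatorname{Lie}G$. One exists by Propositions 5.3 and 4.5. The component at $D$ identifies each $v\in A_m$ with a tangent vector $d\mapsto v_d$ to $G_m$ at the identity. By (7) the target of $v_d$ is the point $f\mapsto f(m)+d\,(vf)$, so the anchor is the derivative of the target map. An element $u\in L$ gives an arrow $u_d$ out of every point of $M$. In a composite we use the one whose source fits.

**Proposition 5.4.** *For $u,v\in L$, $\lambda\in R$ and $d,d_1,d_2\in D$,*

$$(\lambda u)_d=u_{\lambda d},\qquad(u+v)_d=v_du_d,\qquad v_{d_2}u_{d_1}=[u,v]_{d_1d_2}\,u_{d_1}v_{d_2}.\qquad(11)$$

*Proof.* The first equation is naturality. Fix a source $m$. The map $(d_1,d_2)\mapsto v_{d_2}u_{d_1}$ corresponds to some $\alpha\in F_L(D^2)$. This restricts to $\mathrm d\varepsilon_1\otimes u$ on $D\times0$ and to $\mathrm d\varepsilon_2\otimes v$ on each $d_1\times D$. The only remaining coefficient is that of $\varepsilon_2\mathrm d\varepsilon_1$, and (8) determines it:

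$$\alpha=\mathrm d\varepsilon_1\otimes u+\mathrm d\varepsilon_2\otimes v+\varepsilon_2\mathrm d\varepsilon_1\otimes[u,v].$$

Pulling back along the diagonal gives the second equation.

By symmetry $u_{d_1}v_{d_2}$ corresponds to $\alpha'=\mathrm d\varepsilon_1\otimes u+\mathrm d\varepsilon_2\otimes v-\varepsilon_1\mathrm d\varepsilon_2\otimes[u,v]$. Therefore $[u,v]_{d_3}u_{d_1}v_{d_2}$ corresponds to $\alpha'+\mathrm d\varepsilon_3\otimes[u,v]$ plus a multiple of $\varepsilon_3$. Now put $d_3=d_1d_2$. Since $\varepsilon_1\varepsilon_2$ annihilates $\Omega^1(D^2)$, we obtain the expression for $\alpha$. The base maps agree because (7) determines them from $m$. This proves the third equation. $\square$

For a classical Lie algebroid $A$ we write $F_A$ for the complete algebroid of its module of sections.

**Proposition 5.5.** *The assignment $A\mapsto F_A$ is a full and faithful functor from the category of Lie algebroids, with morphisms over arbitrary smooth maps, to $Algd(\mathcal E)$.*

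*Proof.* A morphism of Lie algebroids is a bundle map $\Phi:A\to A'$ whose transpose $\Phi^*:\Gamma(\Lambda A'^*)\to\Gamma(\Lambda A^*)$ commutes with the differentials. Equations (7) and (8) say that an element of $F_A(S)$ is a homomorphism of differential graded algebras $\Gamma(\Lambda A^*)\to\Omega(S)$ that is a $C^\infty$-ring homomorphism in degree zero. So $\alpha\mapsto\alpha\Phi^*$ defines a morphism $F_A\to F_{A'}$, and its component at $D$ is $\Phi$.

Conversely let $f:F_A\to F_{A'}$. Its component at $D$ is a smooth map $\Phi:A\to A'$ over a smooth map of bases. It commutes with scalar multiplication and so is fibrewise linear. For $\alpha\in F_A(S)$ the algebra homomorphisms $f(\alpha)$ and $\alpha\Phi^*$ agree on points and lines, so they are equal. Hence $\alpha\circ(\mathrm d\Phi^*-\Phi^*\mathrm d)=0$ for all $\alpha$.

The elements of $F_A(D)$ detect sections of $A^*$. The elements of $F_A(D^2)$ in the proof of Proposition 5.4 detect sections of $\Lambda^2A^*$. So $\Phi^*$ commutes with $\mathrm d$ in degrees zero and one, and therefore in all degrees. $\square$

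Every Lie algebroid $A$ integrates to a local Lie groupoid on a neighbourhood of its zero section [7]. The arrows with nilpotent fibre coordinates form a groupoid in $\mathcal E$, which we call the *formal groupoid* of $A$. It is a jet category in the sense of [3].

**Proposition 5.6.** *If $G$ is a Hausdorff Lie groupoid with Lie algebroid $A$, or the formal groupoid of $A$, then $\operatorname{Lie}G\cong F_A$.*

*Proof.* Let $\vec e_i$ be the right invariant vector fields of a local frame of $A$. The differential of a map $\gamma$ from $S$ to a source fibre has the form $w^i\,\vec e_i(\gamma)$. The form $w^i\otimes e_i$ satisfies (7) and (8), because the $\vec e_i$ project to the anchors of the $e_i$ and have the same brackets as the $e_i$. It is unchanged by right translation of $\gamma$. So we have a morphism $\operatorname{Lie}G\to F_A$.

On $D_k$ this morphism is bijective, since the equation $\gamma'=a^i\vec e_i(\gamma)$ on $D_{k-1}$ determines the Taylor coefficients of $\gamma$ recursively from $\gamma(0)$. Both sides are algebroids of groupoids, so (4) gives bijectivity on products of the $D_k$. $\square$

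# 6 Microlinear Groups

In synthetic differential geometry the word Lie group usually means a microlinear group. In Section 6.1 we decide when a Lie algebra gives a complete algebroid. In Section 6.2 we show that the algebroid of a microlinear group is determined by its Lie algebra. In Section 6.3 we show that the Weinstein construction produces microlinear groups.

## 6.1 Regular Lie Algebras

Recall from [14] that an object $Y$ is *microlinear* iff $W\mapsto Y^{D_W}$ preserves those finite limits of $\mathbb R$-algebras that consist of Weil algebras. We call an $R$-module $V$ *Euclidean* iff it is microlinear and $V^D\cong V\otimes\mathbb R[\varepsilon]/(\varepsilon^2)$ canonically. Induction on the dimension of $W$ then gives $V^{D_W}\cong V\otimes W$ for all $W$. The tangent space $T_eG$ of a microlinear group is a Euclidean Lie algebra. With the right invariant sign convention its operations are characterised by (11).

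For a Euclidean Lie algebra $\mathfrak g$ we put

$$F_{\mathfrak g}(S)=\{\alpha\in\Omega^1(S)\otimes\mathfrak g:\mathrm d\alpha+\tfrac12[\alpha,\alpha]=0\}.$$

A connection on a box is then the same as a $\mathfrak g$-valued 1-form on the box that satisfies this flatness equation. Indeed its coefficients are read off from coordinate lines, and they determine its pullback along every $j_t$.

**Definition 6.1.** A Euclidean Lie algebra $\mathfrak g$ is *regular* iff for all $a,b:I\to\mathfrak g$ and $y_0\in\mathfrak g$ there is a unique $y:I\to\mathfrak g$ with

$$y'+[a,y]=b,\qquad y(0)=y_0.\qquad(12)$$

**Proposition 6.2.** *The prealgebroid $F_{\mathfrak g}$ is complete iff $\mathfrak g$ is regular.*

*Proof.* A form $w+a\,\mathrm dt$ on $S\times I$ is flat iff $w'+[a,w]=\mathrm d_Sa$ and $\kappa=\mathrm d_Sw+\frac12[w,w]$ vanishes. The map (3) sends it to $(w(0),a)$. For $S=D$, $a=a_0+\varepsilon b$ and $w=y\,\mathrm d\varepsilon$, flatness is the equation $y'+[a_0,y]=b$. So completeness implies regularity.

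Conversely let $\mathfrak g$ be regular. By induction on the degree in the $\varepsilon_i$, equation (12) remains uniquely solvable when $a$ has values in $R^S\otimes\mathfrak g$ and $y,b$ have values in $\Omega^p(S)\otimes\mathfrak g$. So $w(0)$ and $a$ determine a unique $w$. The Bianchi identity gives $\kappa'+[a,\kappa]=0$, so $\kappa$ vanishes if $\kappa(0)$ does. $\square$

## 6.2 The Algebroid of a Microlinear Group

The first step of the next proof is the argument with symmetric functions used in [13].

**Proposition 6.3.** *If $G$ is a microlinear group with Lie algebra $\mathfrak g$ then $\operatorname{Lie}G\cong F_{\mathfrak g}$, naturally in $G$.*

*Proof. One Variable.* We claim that the equation $\gamma(z+d)=a(z)_d\,\gamma(z)$ is a bijection between maps $\gamma:D_k\to G$ with $\gamma(0)=e$ and maps $a:D_{k-1}\to\mathfrak g$. It forces

$$\gamma(d_1+\dots+d_k)=a(d_1+\dots+d_{k-1})_{d_k}\cdots a(d_1)_{d_2}\,a(0)_{d_1}.$$

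The right side is symmetric in the $d_i$, because by (11) the product $a(z+d)_{d'}a(z)_d=a'(z)_{dd'}a(z)_{d'}a(z)_d$ is symmetric in $d$ and $d'$. By microlinearity a symmetric map on $D^k$ factors uniquely through the sum $D^k\to D_k$. This defines $\gamma$, and the same uniqueness for $D^{k-1}\to D_{k-1}$ shows that $\gamma$ satisfies the equation.

Since $a$ extends to $D_k$, every map $D_k\to G$ extends to $D_{k+1}$. Applying this to the microlinear groups $G^X$ shows that a map $S\to G$ extends to any box obtained by raising the orders $k_i$.

*The Logarithmic Derivative.* Given $\gamma:S\to G$, extend it so that all orders are raised by two. Define $a_i$ by $\gamma(z+d\mathbf e_i)=a_i(z)_d\,\gamma(z)$, where $\mathbf e_i$ is the $i$th coordinate vector, and put $\delta\gamma=\sum a_i\,\mathrm d\varepsilon_i\in\Omega^1(S)\otimes\mathfrak g$.

By microlinearity $\gamma(z+y)=\prod a_i(z)_{y_i}\,\gamma(z)$ for $y\in D(l)$, where $l$ is the number of factors of $S$. So the pullback of $\delta\gamma$ along any line $u$ has coefficient $d\mapsto\gamma(u(d))\gamma(u(0))^{-1}$. Since forms are determined by lines, $\delta\gamma$ is independent of the extension and natural in $S$ and $G$. Expanding $\gamma(z+d_1\mathbf e_i+d_2\mathbf e_j)$ in both orders and using (11) gives $\partial_ia_j-\partial_ja_i+[a_i,a_j]=0$. So $\delta$ is a morphism $\operatorname{Lie}G\to F_{\mathfrak g}$.

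*Bijectivity.* Suppose that $\delta$ is bijective on $S$. By (4) and the case of one variable, a functor on $\nabla(S\times D_k)$ is freely determined by a functor on $\nabla S$ and a map $a:S\times D_{k-1}\to\mathfrak g$. A flat form $w+a\,\mathrm d\varepsilon$ on $S\times D_k$ is determined by $w|_{\varepsilon=0}$ and $a$, by recursion on the equation $\partial_\varepsilon w+[a,w]=\mathrm d_Sa$. Hence $\delta$ is bijective on $S\times D_k$. $\square$

## 6.3 Microlinearity of the Weinstein Group

**Proposition 6.4.** *If $\mathfrak g$ is regular then $G=\Pi F_{\mathfrak g}$ is a microlinear group with Lie algebra $\mathfrak g$.*

*Proof.* Define $\exp:\mathfrak g\to G$ by $\exp u=[u\,\mathrm dt]$. Let $W$ be a Weil algebra with maximal ideal $\mathfrak m$. The nilpotent Lie algebra $\mathfrak n=\mathfrak g\otimes\mathfrak m$ consists of the pointed maps $D_W\to\mathfrak g$. We will show that $\exp$ takes it bijectively to the pointed maps $D_W\to G$.

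Let $X$ be $I$ or $I^2$. An element $\alpha\in F_{\mathfrak g}(X)^{D_W}$ is a flat form with values in $\mathfrak g\otimes W$. Let $\alpha_0$ be its reduction modulo $\mathfrak m$. For $u:X\to\mathfrak n$ the gauge transform

$$\alpha_0^u=e^{-\operatorname{ad}u}\alpha_0+\frac{1-e^{-\operatorname{ad}u}}{\operatorname{ad}u}\,\mathrm du$$

is again flat (see [9]). We claim that for each prescribed value $u(0)$ there is a unique $u$ with $\alpha=\alpha_0^u$.

We argue by induction on the powers of $\mathfrak m$, as in [9]. Suppose that the equation holds modulo $\mathfrak m^j$, and work modulo $\mathfrak m^{j+1}$. The error $\zeta=\alpha-\alpha_0^u$ satisfies $\mathrm d\zeta+[\alpha_0,\zeta]=0$. Adding $y:X\to\mathfrak g\otimes\mathfrak m^j$ to $u$ changes $\alpha_0^u$ by $\mathrm dy+[\alpha_0,y]$. So we need a unique solution of $\mathrm dy+[\alpha_0,y]=\zeta$ with $y(0)=0$. On $I$ this is (12). On $I^2$ we solve along $I\times0$ and then along each $s\times I$. The error in the $\mathrm ds$ component then solves the homogeneous equation along $s\times I$ with initial value zero, so it vanishes. This proves the claim.

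Let $p\in F_{\mathfrak g}(I)^{D_W}$ act on $\mathfrak n$ by sending $u(0)$ to $u(1)$, where $p=p_0^u$. The reversed path acts as the inverse and the constant path acts trivially. The claim for $I^2$ shows that the square relation is respected. By Lemma 2.2 this defines an action of $G^{D_W}$ on $\mathfrak n$.

For $v\in\mathfrak n$ we have $v\,\mathrm dt=0^{tv}$, so $\exp v$ sends $0$ to $v$. Hence $\exp$ is injective on $\mathfrak n$.

Now let $\gamma:D_W\to G$ be pointed. By Lemmas 4.3 and 2.2 we have $\gamma=[p]$ for some $p$, and then $[p_0]=e$. Write $p=p_0^u$ with $u(0)=0$. Regard $p_0$ as a form on $I^2$ in the variable $t$ and take its gauge transform by $(s,t)\mapsto s\,u(t)$. The relation (5) for this square says that $[p]=\exp(u(1))\,[p_0]$. So $\gamma=\exp u(1)$.

We conclude that $G^{D_W}\cong(\mathfrak g\otimes\mathfrak m)\times G$ naturally in $W$, so $G$ is microlinear. Proposition 4.5 gives a bijection $\mathfrak g\to T_eG$. The calculation in Proposition 5.4 applies unchanged to $F_{\mathfrak g}$ and shows that this is an isomorphism of Lie algebras. $\square$

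# 7 Lie's Third Theorem

In Section 7.1 we assemble the equivalence (2), and in Section 7.2 we apply it to Lie algebroids and Lie algebras. In Section 7.3 we compare it with the adjunction of [3] and show that two stronger statements are false.

## 7.1 The Lie Correspondence

**Theorem 7.1.** *The functor $\operatorname{Lie}:Gpd^{sc}_{int}(\mathcal E)\to Algd(\mathcal E)$ is an equivalence of categories with inverse $\Pi$. A prealgebroid is the algebroid of an integral complete groupoid iff it is complete. If $G$ and $H$ are integral complete and $G$ is simply connected, then every morphism $\operatorname{Lie}G\to\operatorname{Lie}H$ comes from a unique functor $G\to H$.*

*Proof.* By Proposition 3.7 the functor $\operatorname{Lie}$ sends integral complete groupoids to complete algebroids. By Propositions 4.6 and 4.7 it has the left adjoint $\Pi$, with unit $\eta$ and counit $\epsilon$. The unit is invertible by Proposition 4.5. Hence $\Pi$ is full and faithful, and its essential image consists of the groupoids at which $\epsilon$ is invertible. By Lemma 4.9 these are the simply connected ones. The last statement is Proposition 4.7 for $G\cong\Pi\operatorname{Lie}G$. $\square$

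## 7.2 Integration of Lie Algebroids and Lie Algebras

**Theorem 7.2.** *Let $L$ be a finitely presented Lie-Rinehart algebra over a finitely generated $C^\infty$-ring. Suppose that $L$ is projective or that $\mathcal E$ satisfies (A3).*

1. *There is a simply connected integral complete groupoid $G$ with $\operatorname{Lie}G\cong F_L$, and it is unique up to isomorphism. The tangent vectors to its source fibres at the identities form the bundle $A$ of $L$. The anchor is the derivative of the target map and the remaining operations are given by (11).*
2. *The assignment $A\mapsto\Pi F_A$ is a full and faithful functor from the category of all Lie algebroids to $Gpd^{sc}_{int}(\mathcal E)$.*

*Proof.* Combine Theorem 7.1 with Propositions 5.3, 5.4 and 5.5. $\square$

**Remark 7.3.** Let $\mathcal E$ be the Dubuc topos. Burke [4] proves that a Hausdorff Lie groupoid with simply connected source fibres is integral complete and simply connected in the sense of Remark 4.10. By Proposition 5.6 and Theorem 7.1 it is therefore $\Pi F_A$, where $A$ is its Lie algebroid. So Theorem 7.2 agrees with classical integration in this case.

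**Theorem 7.4.** *The functor $G\mapsto T_eG$ is an equivalence from simply connected integral complete microlinear groups to regular Lie algebras. A Euclidean Lie algebra is the Lie algebra of an integral complete microlinear group iff it is regular.*

*Proof.* If $G$ is microlinear and integral complete then $T_eG$ is regular by Propositions 3.7, 6.3 and 6.2. Every regular Lie algebra arises from a simply connected such group by Proposition 6.4 and Theorem 7.1. A homomorphism $f:T_eG\to T_eH$ induces a morphism $F_{T_eG}\to F_{T_eH}$. By the naturality in Proposition 6.3, a homomorphism $G\to H$ has derivative $f$ iff it induces this morphism. There is exactly one such homomorphism by Theorem 7.1. $\square$

A convenient vector space $V$ defines a Euclidean module in the Cahiers topos, with value $C^\infty(\mathbb R^m,V)\otimes W$ at the stage $R^m\times D_W$ [12].

**Corollary 7.5.** *Let $\mathcal E$ be the Cahiers topos with $I=R$. A convenient Lie algebra is the Lie algebra of an integral complete microlinear group iff (12) has a unique smooth solution for all smooth data depending on finitely many real parameters. In particular every Banach Lie algebra integrates.*

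*Proof.* The condition is regularity at the stages $R^m$. It implies regularity at $R^m\times D_W$ by induction on the powers of the maximal ideal of $W$. In a Banach Lie algebra it is the usual theorem on linear differential equations. $\square$

The condition cannot be dropped. In the Lie algebra of complex vector fields on the circle, equation (12) with $a=i\partial_\theta$ and $b=0$ is the Cauchy-Riemann equation. It has no solution if $y_0$ is not analytic.

## 7.3 Categories and Jet Parts

The correspondence in [3] is stated for categories. There $I=[0,1]$, and $\nabla I$ is replaced by the category $\mathbb I$ of pairs $a\le b$. Every nilpotent is $\geq0$, so the jet part of $\mathbb I$ is again $I_\infty$. A category $H$ is integral complete iff $H^{\mathbb I}\to H^{I_\infty}$ is an isomorphism. The next result shows that Theorem 7.1 loses nothing by considering only groupoids.

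**Proposition 7.6.** *Let $H$ be an integral complete category. Then every functor $\phi:\mathbb I\to H$ takes values in the invertible arrows, and these arrows form an integral complete groupoid. Hence the category $Cat^{sc}_{int}(\mathcal E)$ of [3] is a full subcategory of $Gpd^{sc}_{int}(\mathcal E)$.*

*Proof.* Restrict $\phi$ to $I_\infty$ and pull it back to $I_\infty^2$ along $(s,t)\mapsto s(1-t)$. By integral completeness the result extends to $\mathbb I^2$. By uniqueness the extension is $\phi$ on the side $t=0$ and is constant on the sides $s=0$ and $t=1$. So if $\phi'$ is the side $s=1$ then $\phi'(0,1)\phi(0,1)$ is an identity. The same argument gives $\phi'(0,1)$ a left inverse, and hence $\phi(0,1)$ is invertible. Rescaling shows that every $\phi(0,b)$ is invertible, and so is $\phi(a,b)=\phi(0,b)\phi(0,a)^{-1}$.

This last formula also extends any functor from $\mathbb I$ into a groupoid uniquely to $\nabla I$. So the invertible arrows satisfy Definition 3.6. In an object of $Cat^{sc}_{int}(\mathcal E)$ every arrow has the form $\phi(0,1)$. Such an object is therefore a groupoid, and Remark 4.10 applies. $\square$

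**Theorem 7.7.** *There is a Lie algebroid $A$ of rank three over a three dimensional manifold with the following properties.*

1. *No integral complete groupoid with algebroid $F_A$ has a microlinear object of arrows.*
2. *The formal groupoid of $A$ is not a subgroupoid of any integral complete groupoid. In particular, when $I=[0,1]$ it is not the jet part of any integral complete category.*

*Proof.* We use a standard type of non-integrable Lie algebroid (see [7]). Let $\Sigma$ be the 2-sphere with an area form $\nu$ of total area one. Let $M=\Sigma\times\mathbb R$ with second coordinate $\lambda$. Let $A$ be the sum of the tangent bundle along $\Sigma$ and a trivial line with generator $c$. For vector fields $X,Y$ along $\Sigma$ put

$$[X,Y]_A=[X,Y]+\lambda\,\nu(X,Y)\,c,\qquad[X,c]_A=0.$$

Fix $o\in\Sigma$. Choose a smooth $\sigma:\mathbb R^2\to\Sigma$ of degree $-1$ that equals $o$ outside a compact subset of the open unit square. Write $-\sigma^*\nu=g\,\mathrm ds\wedge\mathrm dt$ and put

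$$k(t)=\int_0^t\!\!\int_0^1g(s,\tau)\,\mathrm ds\,\mathrm d\tau,\qquad\theta=\Big(\int_0^sg(s',t)\,\mathrm ds'\Big)\mathrm dt+\mathrm d\big(s(t-k(t))\big).$$

Then $k(1)=1$ and $\mathrm d\theta=-\sigma^*\nu$. The form $\theta$ restricts to $\mathrm dt$ on the side $s=1$ and to zero on the other three sides. So for each $\lambda\in R$ the form $\mathrm d\sigma+\lambda\theta\otimes c$ over the base map $(\sigma,\lambda)$ satisfies (7) and (8). It defines an element of $F_A(I^2)$ with three constant sides and fourth side $\lambda\,\mathrm dt\otimes c$.

Let $H$ be an integral complete groupoid with a monomorphism $F_A\to\operatorname{Lie}H$, and let $\psi:\Pi F_A\to H$ be the functor of Proposition 4.7. For $\lambda,z\in R$ let $E(\lambda,z)$ be the image under $\psi$ of the path $z\,\mathrm dt\otimes c$ at the point $(o,\lambda)$. The square above gives

$$E(\lambda,\lambda)=\mathrm{id}_{(o,\lambda)}=E(\lambda,0).\qquad(13)$$

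For $d\in D$ the definition of $\eta$ shows that $E(\lambda,d)$ is the infinitesimal arrow $c_d$ at $(o,\lambda)$.

To prove the first statement, consider the two maps on $D(2)$ given by $E(d_1-d_2,d_1)$ and $E(d_1-d_2,0)$. By (13) they agree on both axes. If the arrow object of $H$ were microlinear they would be equal. On the diagonal this says that $c_d$ at $(o,0)$ is an identity for all $d$. That is impossible because $F_A\to\operatorname{Lie}H$ is a monomorphism.

To prove the second, suppose that $H$ contains the formal groupoid. Proposition 5.6 then supplies a monomorphism $F_A\to\operatorname{Lie}H$. In the formal groupoid the arrow $c_d$ at $(o,d)$ has fibre coordinate $d$. By (13) this arrow is an identity, so $d=0$ for all $d\in D$. This contradicts the Kock-Lawvere axiom. The statement about categories follows from Proposition 7.6. $\square$
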